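# A short proof of the Breuer–Major theorem for self-similar Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harnett and Nualart proved a central limit theorem for nonlinear functionals of the increments of a self-similar Gaussian process whose increments need not be stationary. We give a short, self-contained proof that uses no Fourth Moment Theorem, no multiple integrals and no earlier central limit theorem. The main step is an elementary inequality for the gaps between points on a line. The proof also shows that one of the two hypotheses of the theorem is unnecessary.

## 1. The theorem

Let $X=(X_t)_{t\ge0}$ be a centered Gaussian process that is self-similar of order $\beta\in(0,1)$. Put $\phi(x)=\mathbb E[X_1X_x]$ for $x\ge1$, so that
$$R(s,t):=\mathbb E[X_sX_t]=s^{2\beta}\phi(t/s),\qquad 0<s\le t.$$
Harnett and Nualart [HN] introduced two hypotheses, in which $\alpha\in(0,2\beta]$.

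**(H.1)** We have $\phi(x)=-\lambda(x-1)^\alpha+\psi(x)$, where $\lambda>0$, the function $\psi$ is twice differentiable on an open set containing $[1,\infty)$, and
$$|\psi'(x)|\le Cx^{\alpha-1},\qquad |\psi''(x)|\le Cx^{-1}(x-1)^{\alpha-1}\qquad(x>1).$$
If $\alpha\ge1$, then also $\psi'(1)=\beta\psi(1)$.

**(H.2)** For $x\ge2$ we have $|\phi'(x)|\le C(x-1)^{-\nu}$ and $|\phi''(x)|\le C(x-1)^{-\nu-1}$. Here $\nu$ is some number in $(1,2]$ if $\alpha<1$, and $\nu=2-\alpha$ if $\alpha\ge1$.

Let $\gamma$ be the standard Gaussian measure. The Hermite polynomials are defined by $e^{zx-z^2/2}=\sum_q H_q(x)z^q/q!$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ or $L^2(\gamma)$, and set
$$\rho(m)=\tfrac12\left(|m+1|^\alpha+|m-1|^\alpha-2|m|^\alpha\right).$$

**Theorem.** *Assume (H.1). Let $f=\sum_{q\ge d}c_qH_q\in L^2(\gamma)$, where $d\ge1$ and $\alpha<2-1/d$. Then the finite-dimensional distributions of*
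$$F_n(t)=\frac1{\sqrt n}\sum_{j=0}^{\lfloor nt\rfloor-1}f\left(\frac{X_{(j+1)/n}-X_{j/n}}{\|X_{(j+1)/n}-X_{j/n}\|}\right),\qquad t\ge0,$$
*converge to those of $\sigma W$, where $W$ is a standard Brownian motion and*
$$\sigma^2=\sigma^2(f)=\sum_{q\ge d}q!\,c_q^2\sum_{m\in\mathbb Z}\rho(m)^q .$$

### Previous results and proofs

Under both (H.1) and (H.2), and for $d\ge2$, this is the main result of [HN] (Theorem 3.4). The proof there uses three lemmas of covariance estimates, a five-step computation of the variance, an estimate of contractions and a separate argument for disjoint time intervals. It then invokes the Fourth Moment Theorem of Nualart and Peccati [NP], in the extended forms due to Peccati and Tudor [PT] and Hu and Nualart [HuN].

Campese, Nourdin and Nualart [CNN] proved the continuous-time analogue for $d\ge1$, also through the Fourth Moment Theorem. Milesis and Zheng [MZ] recently upgraded that analogue to functional convergence for all $f\in L^2(\gamma)$ of rank $d$, taking the finite-dimensional convergence from [CNN]. Both papers assume (H.1) and (H.2).

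The stationary theorem is due to Breuer and Major [BM], who used moments and diagrams. Giraitis and Surgailis [GS] worked with cumulants and bounded diagrams by a generalized Hölder inequality. Bardet and Surgailis [BS] extended that method to non-stationary Gaussian arrays. So another available route to the result of [HN] is to combine its covariance estimates with the theory in [BS]. This replaces one substantial limit theorem by another.

### What is new

The proof below needs neither of these general limit theorems, and it avoids most of the covariance analysis.

1. **Asymptotic normality follows from a count of gaps** (Lemma 2). We put the summation indices in order and bound each connected diagram by a product of powers of consecutive gaps. The sum then factors into one-dimensional sums. The same argument covers all Hermite orders, including mixed ones.
2. **Only increments at comparable times are compared.** The triangle inequality over dyadic blocks disposes of the times near $0$. This removes (H.2), and with it all estimates at widely separated times. Section 5 shows that the resulting theorem is strictly more general.
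3. **No covariance expansions with error terms are needed.** One limit and one upper bound suffice (Lemma 1), and the variance follows by dominated convergence.

The overall scheme of truncating $f$ and expanding cumulants in diagrams is the classical one of [BM, GS]. Dyadic decomposition, and ordering the times in a moment computation, are also standard devices. I have not found the proof of Lemma 2 or the removal of (H.2) in the literature.

The only limit theory used is Lévy's continuity theorem, the Cramér–Wold device and the method of moments [B, §§26, 29, 30]. We use the last in this form: if every cumulant of $S_n$ converges to the corresponding cumulant of a normal law, possibly degenerate, then $S_n$ converges to that law.

### Notation

Put $\theta=2-\alpha$, so that the assumption on $\alpha$ reads $\theta d>1$. For $j,k\ge1$ let
$$\xi_j=\|X_j-X_{j-1}\|,\qquad Y_j=\frac{X_j-X_{j-1}}{\xi_j},\qquad r(j,k)=\mathbb E[Y_jY_k].$$
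We check below that $\xi_j>0$. By self-similarity, the process $F_n$ has the same law as $t\mapsto n^{-1/2}\sum_{1\le j\le nt}f(Y_j)$. Constants $C$ never depend on $n$ or on summation indices.

## 2. The correlations

**Lemma 1.** *Assume (H.1).*

*(a) For each $m\in\mathbb Z$, we have $r(j,j+m)\to\rho(m)$ as $j\to\infty$.*

*(b) For each $A\ge1$ there is a constant $C_A$ such that $|r(j,k)|\le C_A(1+k-j)^{-\theta}$ whenever $j\le k\le Aj$.*

*Proof.* (a) Let $D(s,t)=\mathbb E[(X_t-X_s)^2]$. Then
$$D(1,x)=2\lambda(x-1)^\alpha+\big[(1+x^{2\beta})\psi(1)-2\psi(x)\big].$$
The bracket vanishes at $x=1$, so it is $O(x-1)$. If $\alpha\ge1$, its derivative also vanishes there, so it is $O((x-1)^2)$. In either case $D(1,x)\sim2\lambda(x-1)^\alpha$ as $x\downarrow1$. Since $D(s,t)=s^{2\beta}D(1,t/s)$, for all fixed integers $a,b$ we get
$$\frac{D(j+a,j+b)}{2\lambda j^{2\beta-\alpha}}\longrightarrow|a-b|^\alpha\qquad(j\to\infty).\tag{1}$$
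In particular $X$ is not the zero process, so
$$\xi_j\ge\|X_j\|-\|X_{j-1}\|=(j^\beta-(j-1)^\beta)\|X_1\|>0.$$
Also by (1), $\xi_j^2\sim2\lambda j^{2\beta-\alpha}$. Now (a) follows from (1) and the identity
$$2\xi_j\xi_k\,r(j,k)=D(j-1,k)+D(j,k-1)-D(j,k)-D(j-1,k-1).$$

(b) If $j=1$ or $k\le j+1$, then $k-j\le A$ and the bound $|r|\le1$ suffices. Otherwise the square $[j-1,j]\times[k-1,k]$ lies in $\{0<s<t\}$. Apply the mean value theorem in $t$ and then in $s$. This gives a point $(s,t)$ of the square such that, with $x=t/s\in(1,2A]$,
$$\xi_j\xi_k\,r(j,k)=\partial_s\partial_tR(s,t)=s^{2\beta-2}\big[(2\beta-1)\phi'(x)-x\phi''(x)\big].$$
By (H.1), $|\phi'(x)|+|\phi''(x)|\le C_A(x-1)^{\alpha-2}$ on $(1,2A]$. Therefore
$$\xi_j\xi_k\,|r(j,k)|\le C_A\,s^{2\beta-\alpha}(t-s)^{-\theta}.$$
Since $s\le j\le k$, the positivity and asymptotics of $\xi_j$ give $s^{2\beta-\alpha}\le C\xi_j\xi_k$. Finally, $t-s\ge k-j-1\ge(1+k-j)/3$. ∎

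Letting $j\to\infty$ gives $|\rho(m)|\le\min\{1,C(1+|m|)^{-\theta}\}$. Since $\theta d>1$ and $\sum_q q!c_q^2=\|f\|^2$, the double series defining $\sigma^2(f)$ converges absolutely.

## 3. Cumulants and gaps

Graphs may have multiple edges but no loops. Degrees and products over edges count multiplicity.

We first recall the classical diagram formula, with its proof. Let $Z_1,\dots,Z_p$ be jointly Gaussian standard normal variables with correlations $r_{uv}$. Then
$$\mathbb E\prod_v e^{z_vZ_v-z_v^2/2}=\prod_{u<v}e^{r_{uv}z_uz_v}.$$
Comparing coefficients gives, for every polynomial $f=\sum_q c_qH_q$,
$$\mathbb E\prod_{v}f(Z_v)=\sum_G w_G\prod_{uv\in E(G)}r_{uv},\qquad w_G=\frac{\prod_v q_v!\,c_{q_v}}{\prod_{u<v}m_{uv}!}.\tag{2}$$
Here $G$ runs over the graphs on $\{1,\dots,p\}$, with degrees $q_v$ and edge multiplicities $m_{uv}$.

Each term in (2) factors over the connected components of $G$. Joint cumulants are determined recursively by the relation $\mathbb E\prod_vU_v=\sum_\pi\prod_{B\in\pi}\kappa(U_v:v\in B)$, where $\pi$ runs over set partitions. Hence
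$$\kappa\big(f(Z_1),\dots,f(Z_p)\big)=\sum_{G\text{ connected}}w_G\prod_{uv\in E(G)}r_{uv}.\tag{3}$$
Only finitely many graphs have $w_G\ne0$. If $c_q=0$ for $q<d$, then all degrees in these graphs are at least $d$.

**Lemma 2.** *Let $G$ be a connected graph on $\{1,\dots,p\}$, with $p\ge3$ and all degrees at least $d$. If $\theta>1/d$, then as $N\to\infty$,*
$$\sum_{j_1,\dots,j_p=1}^N\ \prod_{uv\in E(G)}(1+|j_u-j_v|)^{-\theta}=o(N^{p/2}).$$

*Proof.* The hypotheses are unchanged by relabeling the vertices, so it suffices to sum over $j_1\le\dots\le j_p$. Such a tuple is determined by $j_1$ and the *gaps*
$$g_i=1+j_{i+1}-j_i\in\{1,\dots,N\},\qquad 1\le i\le p-1.$$
Call $1+|j_u-j_v|$ the *length* of the edge $uv$, and let $P$ be the product of all edge lengths. We bound $P$ from below in two ways.

First, $G$ is connected, so for each $i$ some edge joins $\{1,\dots,i\}$ to $\{i+1,\dots,p\}$. Its length is at least $g_i$. Thus $P\ge g_i$ for every $i$, and so
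$$P^{\,p}\ge\prod_i g_i .$$

Second, let each vertex $v$ choose the smaller of its neighboring gaps $g_{v-1}$ and $g_v$. Ties go to the left, and each end vertex chooses its only neighboring gap. Every edge at $v$ is at least as long as the gap chosen by $v$. Let $a_i\in\{0,1,2\}$ be the number of vertices that choose the $i$th gap, so that $\sum_i a_i=p$. Each vertex has at least $d$ edges and each edge has two ends, so
$$P^2\ge\prod_i g_i^{\,da_i}.$$

With $\eta=(\theta-1/d)/p>0$, the two bounds give
$$P^{-\theta}=P^{-1/d}\,P^{-p\eta}\le\prod_{i=1}^{p-1}g_i^{-a_i/2-\eta}.$$
There are finitely many possible vectors $(a_i)$. The tuples that produce a given one contribute at most
$$N\prod_{i=1}^{p-1}\ \sum_{g=1}^N g^{-a_i/2-\eta}.$$
The $i$th sum is $O(1)=O(N^{1-a_i/2})$ if $a_i=2$, and it is $o(N^{1-a_i/2})$ if $a_i\le1$. The second case occurs at least once, because $\sum_i a_i=p<2(p-1)$. The contribution is therefore $N\cdot o(N^{p-1-p/2})=o(N^{p/2})$. ∎

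## 4. Proof of the theorem

Let $h$ be a step function that vanishes outside $(0,T]$, and put
$$S_n(f,h)=\frac1{\sqrt n}\sum_{j\ge1}h(j/n)f(Y_j).$$
For $h=\sum_i b_i\mathbf 1_{(0,t_i]}$ this has the law of $\sum_i b_iF_n(t_i)$, while $\sum_i b_iW_{t_i}$ has variance $\int h^2$. By the Cramér–Wold device, it suffices to prove
$$S_n(f,h)\ \xrightarrow{\ \text{law}\ }\ \mathcal N\Big(0,\ \sigma^2(f)\int h^2\Big).\tag{4}$$
The case $p=2$ of (2), extended to $f\in L^2(\gamma)$ by continuity, reads
$$\mathbb E[f(Y_j)f(Y_k)]=\sum_{q\ge d}q!\,c_q^2\,r(j,k)^q.\tag{5}$$
Its absolute value is at most $\|f\|^2|r(j,k)|^d$.

**Step 1: reduction.** By (5), Lemma 1(b) with $A=2$, and $\theta d>1$,
$$\Big\|\sum_{2^i\le j<2^{i+1}}h(j/n)f(Y_j)\Big\|\le C\,2^{i/2}\,\|h\|_\infty\|f\|.$$
Only blocks with $2^i\le nT$ contribute to $S_n(f,h)$. The triangle inequality therefore gives
$$\|S_n(f,h)\|\le C\sqrt T\,\|h\|_\infty\|f\|,\tag{6}$$
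with $C$ independent of $n$, $T$, $h$ and $f$, as long as $f$ has Hermite rank at least $d$.

Let $f_M=\sum_{q=d}^Mc_qH_q$ and $h_M=h\mathbf 1_{(1/M,\infty)}$. Applying (6) to the pairs $(f-f_M,h)$ and $(f_M,h-h_M)$ gives
$$\sup_n\|S_n(f,h)-S_n(f_M,h_M)\|\le C\|h\|_\infty\big(\sqrt T\,\|f-f_M\|+M^{-1/2}\|f\|\big),$$
which tends to $0$ as $M\to\infty$. Also $\sigma^2(f_M)\int h_M^2\to\sigma^2(f)\int h^2$. Since $|\mathbb Ee^{iuU}-\mathbb Ee^{iuV}|\le|u|\,\|U-V\|$, it suffices to prove (4) for each pair $(f_M,h_M)$.

We may thus assume that $f$ is a polynomial and that $h$ vanishes outside $[\varepsilon,T]$, where $0<\varepsilon<T$. All indices occurring in $S_n=S_n(f,h)$ now lie in $[\varepsilon n,Tn]$. For such indices, Lemma 1(b) with $A=T/\varepsilon$ gives
$$|r(j,k)|\le C(1+|j-k|)^{-\theta}.\tag{7}$$

**Step 2: mean and variance.** We have $\mathbb ES_n=0$. By (5),
$$\mathbb ES_n^2=\sum_{q\ge d}q!\,c_q^2\sum_{m\in\mathbb Z}\Big[\frac1n\sum_j h\Big(\frac jn\Big)h\Big(\frac{j+m}n\Big)\,r(j,j+m)^q\Big],$$
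where $j$ and $j+m$ are restricted to $[\varepsilon n,Tn]$. For fixed $m$, the two values of $h$ agree for all but a bounded number of $j$. So by Lemma 1(a), the bracket tends to $\rho(m)^q\int h^2$. By (7), it is bounded in absolute value by $C(1+|m|)^{-\theta d}$, which is summable in $m$. Dominated convergence gives $\mathbb ES_n^2\to\sigma^2(f)\int h^2$.

**Step 3: higher cumulants.** Let $p\ge3$. By multilinearity, (3) and (7), the $p$th cumulant of $S_n$ satisfies
$$|\kappa_p(S_n)|\le C\,n^{-p/2}\sum_G\ \sum_{j_1,\dots,j_p=1}^{\lfloor Tn\rfloor}\ \prod_{uv\in E(G)}(1+|j_u-j_v|)^{-\theta}.$$
Here $G$ runs over a fixed finite set of connected graphs with all degrees at least $d$. By Lemma 2, $\kappa_p(S_n)\to0$.

Every cumulant of $S_n$ thus converges to the corresponding cumulant of the normal law in (4). The method of moments gives (4), and the theorem is proved. ∎

## 5. A process that satisfies (H.1) but not (H.2)

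Let $X_t=B_t+\sqrt t\,Z$, where $B$ is a standard Brownian motion and $Z$ is an independent standard normal variable. Then $\beta=1/2$ and
$$\phi(x)=1+\sqrt x=-\tfrac12(x-1)+\psi(x),\qquad\psi(x)=\tfrac12(x+1)+\sqrt x.$$
For $x\ge1$ we have $|\psi'(x)|\le1$ and $|\psi''(x)|\le x^{-1}$. Moreover $\psi'(1)=1=\beta\psi(1)$. So (H.1) holds with $\alpha=1$, and by (1) no other value of $\alpha$ is possible.

Hypothesis (H.2) would require $\phi'(x)=O(1/x)$, whereas $\phi'(x)=1/(2\sqrt x)$. The theorem above therefore applies to this process for every $d\ge2$, although Theorem 3.4 of [HN] does not.
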